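\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\BV}{BV}

\begin{document}

\title[Regularization and large time behaviour on manifolds]{Regularization and large time behaviour for scalar conservation laws on Riemannian manifolds}
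\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a scalar conservation law on a closed manifold with a constant or time-dependent metric regularizes bounded data, and we describe its solutions for large times. Regularization is governed by H\"ormander's bracket condition for the two vector fields of the kinetic formulation, and it can occur for fluxes which are linearly degenerate at every point. For real analytic data the bracket condition is necessary and sufficient, and it yields a bound on a fractional total variation. For time-independent data we show, without any nonlinearity assumption, that every bounded entropy solution is asymptotic to a unique almost periodic measure-valued solution. Under the bracket condition the convergence is strong. On the sphere, for every nonlinear, analytic, divergence-free flux, every solution converges in $L^1$ to a steady state or, in one explicit exceptional case, to a time-periodic solution.
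\end{abstract}

\keywords{Conservation laws; Riemannian manifolds; H\"ormander's condition; Regularizing effect; Large time behaviour; Measure-valued solutions}
\subjclass[2020]{35L65; 58J45; 35B65; 35B40; 35H10}

\maketitle

\section{Introduction}

Conservation laws are often posed on curved spaces. Models of the atmosphere and the oceans live on a sphere \cite{WDHJS92}, and a substance carried along an interface lives on a surface that moves \cite{DKM13}. Such models are usually run for long times and from rough data. The scalar equation is the simplest setting in which one can ask how shock waves and geometry act together in this regime.

Let $M$ be a closed manifold with a Riemannian metric $g$ which may depend on time, and define $\lambda$ by $\pa_t dV=\lambda\,dV$. For a family of vector fields $f=f(x,t,u)$ we consider
\begin{equation}\label{eqn:law}
\pa_t u+\lambda\,u+\dv f(u)=0 .
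\end{equation}
Lengeler and M\"uller \cite{LM13}, extending the work of Ben-Artzi and LeFloch \cite{BL07}, proved that this equation is well posed in $L^\infty(M)$ and estimated the total variation of solutions with data in $\BV(M)$. Their bound grows exponentially in time. They also showed that, for a constant metric, the total variation diminishes essentially only if $\pa_uf$ is a family of Killing fields. So on a manifold the total variation gives no compactness for rough data and, in general, none for large times. This leaves two basic questions. When does the equation itself create regularity? And what becomes of a solution as $t\to\infty$?

Our answer to the first question is a geometric condition on the vector fields
\begin{equation}\label{eqn:YZ}
Y=\pa_\xi,\qquad Z=\pa_t+\pa_uf(x,t,\xi)-\big(\lambda\,\xi+\dv^x f(x,t,\xi)\big)\,\pa_\xi
\end{equation}
on the space of points $(x,t,\xi)$. Here $\dv^x$ is the divergence at a frozen value of $u$. We say that H\"ormander's condition holds at a point if $Y$, $Z$ and their iterated Lie brackets span the tangent space there. For smooth data we show that the solution operator of \eqref{eqn:law} is compact if the condition holds almost everywhere, and only if it holds on a dense set. For real analytic data we obtain an equivalence (Theorem \ref{thm:char}): \emph{the solution operator is compact if and only if H\"ormander's condition holds at one point, and in that case bounded solutions instantly gain a fractional derivative.} Brackets with $Z$ spread the effect of the nonlinearity to directions in which the equation is linear. For example, on the flat torus the equation
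\begin{equation}\label{eqn:example}
\pa_tu+u\,\pa_{x_1}u+\sin x_1\,\pa_{x_2}u=0
\end{equation}
regularizes in both variables.

For the second question we assume that $g$ and $f$ do not depend on time, and we make no assumption of nonlinearity. We prove that \emph{every bounded entropy solution is asymptotic to a unique almost periodic measure-valued solution} (Theorem \ref{thm:large}). In this generality the convergence is weak and holds along a set of times of density one, which cannot be improved. If the solution operator is compact, the limit is an ordinary entropy solution and the convergence is strong. For geometry-compatible fluxes, that is, for $\dv^xf=0$, the limit dissipates no entropy. The eigenvalues of the flows of $\pa_uf$ then give criteria for it to be steady or constant (Theorem \ref{thm:spectral}). On the sphere this settles the question for all nonlinear, analytic, geometry-compatible fluxes (Theorem \ref{thm:sphere}): \emph{every solution converges in $L^1$ to a steady state, unless the flows of all the fields $\pa_uf(\cdot,\xi)$ have a common period, in which case it converges to a solution with that period.}

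The regularizing effect in several Euclidean variables was quantified by Lions, Perthame and Tadmor \cite{LPT94} by means of velocity averaging; see \cite{TT07,GL19} for improved exponents. Variable coefficients are covered by the averaging lemmas of G\'erard and Golse \cite{GG92} and by Panov's compactness theorem \cite{Pan10}. All results of this kind known to us require the flux to be nonlinear in every direction at almost every point. This involves only the brackets $[Y,[Y,\dots[Y,Z]]]$ and excludes \eqref{eqn:example}. Commutators in the spirit of H\"ormander \cite{Hor67} were applied to the free transport operator by Bouchut \cite{Bou02}, and bracket conditions are known to characterize the smoothing of Radon-like transforms \cite{CNSW99}. Our proof is self-contained. It uses averages over compositions of flows, a device taken from \cite{Hor67} and from Rothschild and Stein \cite{RS76}.

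On a flat torus, with a flux depending on $u$ only, decay to the mean value was proved by Chen and Frid \cite{CF99} and, under a sharp condition, by Panov \cite{Pan13}; see also \cite{Daf13,DV09}. On the sphere the late-time behaviour has been explored numerically, and with the help of special solutions, by Ben-Artzi, Falcovitz and LeFloch \cite{BFL09} and by Beljadid, LeFloch and Mohammadian \cite{BLM19}. We know of no earlier convergence theorem for general fluxes in that setting. Precompact orbits of contraction semigroups are asymptotically almost periodic by the theory of Dafermos and Slemrod \cite{DS73}, but on a manifold orbits need not be precompact. We replace compactness by the contraction property for measure-valued solutions, which goes back to DiPerna \cite{DiP85} and was proved on manifolds in \cite{LM13}. We read it as the monotonicity of a scalar product in a Hilbert space; compare Brenier's $L^2$ formulation \cite{Bre09}. The identification of the limit then follows an idea of Opial \cite{Opi67}. For related abstract ergodic theorems see \cite{Bai75,KL87,RS88}.

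Section \ref{sec:not} fixes the notation and recalls what we need from \cite{LM13}. Section \ref{sec:reg} treats the regularizing effect, and Section \ref{sec:large} the large time behaviour for general fluxes. In Section \ref{sec:compatible} we identify the limit for geometry-compatible fluxes and on surfaces.

\section{Notation and preliminary results}\label{sec:not}

Let $M$ be a smooth, closed, connected, oriented manifold of dimension $d$, and let $I$ be an open interval. The metric $g$ and the flux $f$ are always assumed to be smooth. We write $a=\pa_uf(x,t,\xi)$ and equip the phase space $P=M\times I\times\R$ with the measure $dV_{g(t)}\,dt\,d\xi$. Since $\pa_\xi(\lambda\xi+\dv^xf)=\lambda+\dv a$, both fields in \eqref{eqn:YZ} preserve this measure.

A family of probability measures $\nu_{x,t}$ on $\R$ is encoded by the function $\rho(x,t,\xi)=\nu_{x,t}((\xi,\infty))$. A function $u$ corresponds to $\chi=\chi_u=\mathbf 1_{\{\xi<u\}}$.

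\begin{definition}\label{def:sol}
A measurable function $\rho$ is a measure-valued entropy solution on an interval $J\subset I$, bounded by $R$, if it is nonincreasing in $\xi$, equals $1$ for $\xi<-R$ and $0$ for $\xi>R$, and satisfies
\begin{equation}\label{eqn:kin}
Z\rho=Ym
\end{equation}
over the interior of $J$, for a nonnegative Radon measure $m$ supported in $\{|\xi|\le R\}$. A function $u$ is an entropy solution if $\chi_u$ has these properties.
\end{definition}

This is the kinetic form \cite{LPT94,Dal06} of the notion used in \cite{LM13}. The measure $m$ at level $\xi$ is the dissipation of the entropy $[\,\cdot-\xi]^+$, and testing \eqref{eqn:kin} with $\eta'(\xi)$ gives back the inequality for a convex entropy $\eta$. Let us test \eqref{eqn:kin} with $\phi(t)\,\zeta(\xi)$, where $\zeta\in C_c^\infty(\R)$ and $\zeta(\xi)=\xi$ near $[-R,R]$. We get
\begin{equation}\label{eqn:mass}
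\int\phi\ dm=\int\rho\,Z(\phi\,\zeta)\ dV\,dt\,d\xi .
\end{equation}
So the mass of $m$ over a compact time interval in the interior of $J$ is bounded independently of the solution. In particular, the measure-valued solutions bounded by $R$ form a weak-$^*$ closed set.

We use three results of \cite{LM13}. They are stated there under a lower bound on $\pa_u\dv^x f$. For solutions bounded by $R$ this can be arranged by changing $f$ where $|u|>R+1$.
\begin{itemize}
\item[(A)] Every datum in $L^\infty(M)$ generates a unique entropy solution, and the $L^1$ distance of two entropy solutions is nonincreasing in time \cite[Section 4]{LM13}.
\item[(B)] For data $u_0\in L^\infty\cap\BV$ the solution is Lipschitz continuous in time with values in $L^1(M)$, and $\tv(u(t))\le C(1+\tv(u_0))$. The constant depends on $\norm{u_0}_{L^\infty}$ and on the compact time interval. If $g$ is constant in time, $\dv^xf=0$, and $a$ is a family of Killing fields, then $\tv(u(t))\le\tv(u_0)$ \cite[Section 5]{LM13}.
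\item[(C)] For measure-valued entropy solutions $\rho,\rho'$ on an open interval, the function
\[
t\mapsto\int_M\int_\R\rho\,(1-\rho')\ d\xi\,dV_{g(t)}
\]
agrees almost everywhere with a nonincreasing function \cite[Proposition 4.2]{LM13}.\footnote{The inner integral equals $\langle\nu\otimes\nu',[k_1-k_2]^+\rangle$. The proof in \cite{LM13} uses only test functions that vanish near the initial time, so no initial condition is needed.}
\end{itemize}
By (A), (B) and density, entropy solutions have representatives which are continuous in time with values in $L^1(M)$. We always use these.

To measure fractional regularity we fix one metric on $M$ and set
\[
K(h,w)=\inf_{w'\in\BV(M)}\big(\norm{w-w'}_{L^1}+h\,\tv(w')\big),\quad
\norm{w}_{B^s}=\norm{w}_{L^1}+\sup_{0<h\le1}\frac{K(h,w)}{h^s}
\]
for $0<s<1$. This is the norm of the Besov space $B^s_{1,\infty}(M)$, which embeds compactly into $L^1(M)$.

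\begin{lemma}\label{lem:prop}
Let $u$ be an entropy solution on $[t_0,t_1]\subset I$ bounded by $R$. Then $K(h,u(t_1))\le C\,(K(h,u(t))+h)$ for all $t\in[t_0,t_1]$ and $h\in(0,1]$, with $C$ independent of $u$.
\end{lemma}

\begin{proof}
In the infimum defining $K(h,u(t))$ we may truncate $w'$ at $\pm R$. Take the solution with datum $w'$ at time $t$ as a competitor at time $t_1$, and apply (A) and (B).
\end{proof}

By a \emph{bracket} we mean $Y$, $Z$, or the Lie bracket of two brackets. We give $Y$ the weight $1$ and $Z$ the weight $2$, and weights add when a bracket is formed. Let
\[
\Delta_r=\sum|\det(X_1,\dots,X_{d+2})|,
\]
where the sum runs over all $(d+2)$-tuples of brackets of weight at most $r$, and the determinant refers to the volume form of $P$. This function is locally Lipschitz continuous. H\"ormander's condition holds exactly on the open set $\cO=\bigcup_r\{\Delta_r>0\}$.

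\begin{definition}
Let $\alpha\in(0,\infty)$. We say that $(H_{r,\alpha})$ holds on $U\subset P$ if the measure of $U\cap\{\Delta_r\le\epsilon\}$ is at most $C\epsilon^\alpha$ for all $\epsilon>0$. We say that $(H_{r,\infty})$ holds on $U$ if $\inf_U\Delta_r>0$. In both cases we put
\begin{equation}\label{eqn:s}
s=\frac1{r+1/\alpha}.
\end{equation}
\end{definition}

\section{The regularizing effect}\label{sec:reg}

In this section $g$ and $f$ may depend on time, and $f$ may have nonzero divergence. We write $\norm{\cdot}$ for the $L^1$ norm of a function and for the total mass of a measure on $\R^n$. We fix a standard mollifier $\kappa_h$ supported in the ball of radius $h$, and we write $\psi_h=\kappa_h*\psi$.

The kinetic function satisfies two relations: $Y\chi$ is a measure, and $Z\chi$ is the $Y$-derivative of a measure. The following estimate converts them into regularity along every bracket. It needs no spanning condition.

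\begin{proposition}\label{prop:smooth}
Let $Y,Z$ be smooth, compactly supported vector fields on $\R^n$, and let $N\ge2$. Let $\psi\in L^1\cap L^\infty$. Assume that $Y\psi$ is a finite measure and that $Z\psi=Y\mu+\mu'$ with finite measures $\mu,\mu'$. Put $A=\norm\psi+\norm{Y\psi}+\norm{\mu}+\norm{\mu'}$. Then for all $h,\delta\in(0,1]$ with $\delta^N\le h^2$ there is a smooth function $w$ such that
\[
\norm{w-\psi_h}\le CA\,\delta,\qquad \norm{Xw}\le CA\,\delta^{1-k}
\]
for every bracket $X$ of weight $k\le N$. Moreover, $|w|\le\norm{\psi}_{L^\infty}$, and $w$ is supported within distance $C\delta$ of $\supp\psi_h$. The constant $C$ depends only on $Y$, $Z$ and $N$.
\end{proposition}

\begin{proof}
The commutator of $Y$ or $Z$ with convolution by $\kappa_h$ maps finite measures to $L^1$, with a bound independent of $h$. Hence
\begin{equation}\label{eqn:moll}
\norm{Y\psi_h}\le CA,\qquad Z\psi_h=Y\mu_h+e,\qquad\norm e\le CA .
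\end{equation}
We also have
\begin{equation}\label{eqn:crude}
\delta^{N+1}\big(\norm{\psi_h}_{W^{2,1}}+\norm{\mu_h}_{W^{1,1}}\big)\le CA\,\delta^{N+1}h^{-2}\le CA\,\delta .
\end{equation}

List all formal brackets of weight at most $N$ as $X_1,\dots,X_L$, with weights $k_1,\dots,k_L$. No linear independence is required. Put $\tilde X_j=\delta^{k_j}X_j$, and in particular $\tilde Y=\delta Y$ and $\tilde Z=\delta^2Z$. For $v\in[-1,1]^L$ and $\theta\in C_c^\infty((-1,1)^L)$ define
\[
\Psi_v=e^{v_1\tilde X_1}\circ\dots\circ e^{v_L\tilde X_L},\qquad S^\theta\phi=\int\theta(v)\ \phi\circ\Psi_v\ dv .
\]
The maps $\Psi_v$ and their inverses have uniformly bounded derivatives. So $S^\theta$ is bounded on $L^1$, uniformly in $\delta$.

By Taylor's formula for the push-forward of a vector field,
\[
(e^{v_i\tilde X_i})_*\tilde X_j=\sum_{l\,:\ k_j+lk_i\le N}\frac{(-v_i)^l}{l!}\,\ad_{\tilde X_i}^{\,l}\tilde X_j+O(\delta^{N+1})
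\]
in the supremum norm. Every field in this sum belongs to our list. By iteration, the push-forward of $\tilde X_j$ under $\Psi_v$, or under a composition of some of its factors, has the form
\begin{equation}\label{eqn:push}
\tilde X_j+\sum_{l\,:\ k_l>k_j}p_{jl}(v)\,\tilde X_l+O(\delta^{N+1}),
\end{equation}
with polynomials $p_{jl}$ that do not depend on $\delta$. For smooth $\phi$ the chain rule gives
\begin{equation}\label{eqn:chain}
\pa_{v_j}(\phi\circ\Psi_v)=(V_j\phi)\circ\Psi_v,\qquad \tilde X_j(\phi\circ\Psi_v)=(V_j'\phi)\circ\Psi_v .
\end{equation}
Here $V_j$ is the push-forward of $\tilde X_j$ under the first $j-1$ factors of $\Psi_v$, and $V_j'=(\Psi_v)_*\tilde X_j$. Both are of the form \eqref{eqn:push}.

The matrix $(p_{jl})$ is nilpotent, so $\id+(p_{jl})$ has a polynomial inverse $(q_{jl})$. The first identity in \eqref{eqn:chain} can therefore be solved for $\tilde X_j\phi$:
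\[
(\tilde X_j\phi)\circ\Psi_v=\sum_lq_{jl}(v)\,\pa_{v_l}(\phi\circ\Psi_v)+O(\delta^{N+1})\,|\nabla\phi|\circ\Psi_v .
\]
We multiply by $\theta$ and integrate by parts in $v$. With $\theta'=-\sum_l\pa_{v_l}(q_{jl}\theta)$, which does not depend on $\delta$, we obtain
\begin{equation}\label{eqn:transfer}
\norm{S^\theta\tilde X_j\phi-S^{\theta'}\phi}\le C_\theta\,\delta^{N+1}\norm{\nabla\phi}.
\end{equation}

We claim that for every $j$ and every $\theta$
\begin{equation}\label{eqn:claim}
\norm{S^\theta\tilde X_j\psi_h}\le C_\theta A\,\delta .
\end{equation}
We argue by induction on the weight. For $\tilde Y$ the claim follows from \eqref{eqn:moll}. For $\tilde Z$ we write $\tilde Z\psi_h=\delta\,\tilde Y\mu_h+\delta^2e$, and we note that $\norm{S^\theta\tilde Y\mu_h}\le C_\theta A$ by \eqref{eqn:transfer} and \eqref{eqn:crude}. Any other field of the list has the form $\tilde X_i\tilde X_l-\tilde X_l\tilde X_i$ with fields of smaller weight. By \eqref{eqn:transfer} with $\phi=\tilde X_l\psi_h$, and by \eqref{eqn:crude},
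\[
\norm{S^\theta\tilde X_i\tilde X_l\psi_h}\le\norm{S^{\theta'}\tilde X_l\psi_h}+C_\theta A\,\delta .
\]
The induction hypothesis bounds the right hand side. The other product is treated in the same way, and \eqref{eqn:claim} follows.

Now fix $\theta\ge0$ with integral $1$ and let $w=S^\theta\psi_h$. The statements on the size and the support of $w$ are clear. Since $\Psi_v$ depends only on the products $v_j\delta^{k_j}$, we have
\[
\delta\,\pa_\delta(\phi\circ\Psi_v)=\sum_jk_jv_j\,\pa_{v_j}(\phi\circ\Psi_v).
\]
By \eqref{eqn:chain} and \eqref{eqn:push}, each of the functions $\delta\,\pa_\delta w$ and $\tilde X_jw$ is thus a finite sum of terms $S^{\theta_l}\tilde X_l\psi_h$, up to an error of norm at most $C\delta^{N+1}\norm{\nabla\psi_h}$. Hence
\[
\norm{\pa_\delta w}\le CA,\qquad\norm{\tilde X_jw}\le CA\,\delta .
\]
The second inequality is the asserted bound on $X_jw$. The first one holds for all smaller values of $\delta$ as well, and $w\to\psi_h$ as $\delta\searrow0$. Integrating it in $\delta$ completes the proof.
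\end{proof}

\begin{proposition}\label{prop:local}
Let $[t_0,t_1]\subset I$. Let $U\subset M\times(t_0,t_1)\times\R$ be open and relatively compact in a product chart of $P$, and assume that $(H_{r,\alpha})$ holds on $U$. Let $\phi\in C_c^\infty(U)$. Then for every entropy solution on $[t_0,t_1]$ bounded by $R$, the function $\psi=\phi\chi$ satisfies
\[
\norm{\psi(\cdot+z)-\psi}\le C\,|z|^s\qquad\text{for all }z\in\R^{d+2},
\]
with $s$ given by \eqref{eqn:s} and $C$ independent of the solution.
\end{proposition}

\begin{proof}
We work in the chart and cut off $Y$ and $Z$ outside a neighbourhood of $\bar U$. We have
\[
Y\psi=\phi\,Y\chi+\chi\,Y\phi,\qquad Z\psi=Y(\phi\,m)-m\,Y\phi+\chi\,Z\phi .
\]
The distribution $-Y\chi$ is the Dirac measure at $\xi=u(x,t)$, and $m$ is controlled by \eqref{eqn:mass}. So Proposition \ref{prop:smooth} applies with $A\le C$. We choose $N\ge2/s$, take $h$ small, and put $\delta=h^s$. Then $w$ is supported in a fixed compact subset of $U$. By Cramer's rule
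\begin{equation}\label{eqn:cramer}
\int\Delta_r\,|\nabla w|\le C\sum_{k_j\le r}\norm{X_jw}\le C\delta^{1-r}.
\end{equation}

Put $\epsilon=\delta^{1/\alpha}$ if $\alpha<\infty$, and $\epsilon=\frac12\inf_U\Delta_r$ if $\alpha=\infty$. In both cases $h\le C\delta^r\epsilon$, and $U\cap\{\Delta_r\le\epsilon\}$ has measure at most $C\delta$. Let $|z|\le2h$, and let $y$ be a point at which $w(y+z)\ne w(y)$ and $\Delta_r(y)>\epsilon$. For small $h$ the segment from $y$ to $y+z$ lies in $U$, and $\Delta_r\ge\epsilon/2$ on it because $\Delta_r$ is Lipschitz continuous. Since $w$ is bounded, \eqref{eqn:cramer} gives
\[
\norm{w(\cdot+z)-w}\le C\delta+\frac{4h}{\epsilon}\int\Delta_r\,|\nabla w|\le C\delta .
\]
Together with $\norm{w-\psi_h}\le C\delta$ this shows
\begin{equation}\label{eqn:transl}
\norm{\psi_h(\cdot+z)-\psi_h}\le Ch^s\qquad\text{for }|z|\le2h .
\end{equation}
Next we write
\[
\psi_h-\psi_{2h}=(\psi_h-\kappa_{2h}*\psi_h)+(\kappa_h*\psi_{2h}-\psi_{2h}).
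\]
Both terms have norm at most $Ch^s$, by \eqref{eqn:transl} at the scales $h$ and $2h$. Summing over dyadic scales we get $\norm{\psi-\psi_h}\le Ch^s$. This and \eqref{eqn:transl} with $h=|z|$ prove the claim for small $z$. For other $z$ it is trivial.
\end{proof}

\begin{theorem}\label{thm:reg}
Let $[t_0,t_1]\subset I$ with $t_0<t_1$, and assume that $(H_{r,\alpha})$ holds on $M\times(t_0,t_1)\times(-R-1,R+1)$. Then every entropy solution on $[t_0,t_1]$ bounded by $R$ satisfies
\[
\norm{u(t_1)}_{B^s}\le C,\qquad s=\frac{1}{r+1/\alpha},
\]
with a constant that does not depend on $u$.
\end{theorem}

\begin{proof}
We apply Proposition \ref{prop:local} with $\phi=\phi_0(t)\,\phi_i(x)\,\zeta(\xi)$. Here $\phi_0\in C_c^\infty(t_0,t_1)$ is nonnegative with integral $1$, $(\phi_i)$ is a finite partition of unity subordinate to charts, and $\zeta\in C_c^\infty(-R-1,R+1)$ equals $1$ on $[-R,R]$. Then $\int\psi\,d\xi=\phi_0\,\phi_i\,(u+c)$ with a constant $c$ depending only on $\zeta$, and this function satisfies the same translation estimate as $\psi$. Mollifying it in $x$ at scale $h$ and summing over $i$ we find
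\[
\int\phi_0(t)\,K(h,u(t))\ dt\le Ch^s .
\]
Lemma \ref{lem:prop} now gives $K(h,u(t_1))\le Ch^s$.
\end{proof}

We call equation \eqref{eqn:law} \emph{regularizing} if, for all $t_0<t_1$ in $I$ and all $R$, the final states $u(t_1)$ of the entropy solutions on $[t_0,t_1]$ bounded by $R$ form a relatively compact subset of $L^1(M)$. Recall that $\cO$ is the set where H\"ormander's condition holds.

\begin{theorem}\label{thm:char}
\begin{itemize}
\item[(a)] If $\{\xi:(x,t,\xi)\in\cO\}$ is dense in $\R$ for almost all $(x,t)$, then the equation is regularizing.
\item[(b)] If the equation is regularizing, then $\cO$ is dense in $P$.
\item[(c)] If $M$, $g$ and $f$ are real analytic, the following are equivalent:
\begin{itemize}
\item[(i)] H\"ormander's condition holds at one point of $P$;
\item[(ii)] for all $t_0<t_1$ in $I$ and all $R$ there are $s>0$ and $C$ such that $\norm{u(t_1)}_{B^s}\le C$ for every entropy solution on $[t_0,t_1]$ bounded by $R$;
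\item[(iii)] the equation is regularizing.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $u_n$ be entropy solutions on $[t_0,t_1]$ bounded by $R$. Along a subsequence, $\chi_{u_n}$ converges weakly-$^*$ to a function $\rho$ which is nonincreasing in $\xi$. Each point of $\cO$ has a neighbourhood on which some $(H_{r,\infty})$ holds. By Proposition \ref{prop:local} the convergence is strong there, so $\rho\in\{0,1\}$ almost everywhere in $\cO$. For almost all $(x,t)$ the interval $\{\xi:0<\rho<1\}$ therefore meets an open dense subset of $\R$ in a null set, and so it has empty interior. Hence $\rho=\chi_u$ for some $u$. Weak convergence of indicator functions to an indicator function is strong, so $u_n\to u$ in $L^1(M\times(t_0,t_1))$. A further subsequence converges in $L^1(M)$ at some time $t<t_1$, and by (A) it converges at time $t_1$.

(b) Suppose that $\cO$ is not dense. Then there is an open set on which the brackets span a distribution of constant rank less than $d+2$. This distribution is involutive. By the theorem of Frobenius there is a smooth function $\varphi$ on a product neighbourhood $U\times J\times J'$ of some point $(x_0,t_0,\xi_0)$ with
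\[
Y\varphi=Z\varphi=0,\qquad d\varphi\ne0 .
\]
The first identity shows that $\varphi=\varphi(x,t)$. The second one then shows that the spatial differential of $\varphi$ does not vanish.

Let $u^0$ and $u^1$ be the classical solutions with the data $\xi_0$ and $\xi_0+\zeta$ at time $t_0$, where $\zeta\in C_c^\infty(U)$ is small and not zero. By the method of characteristics there is $t_1>t_0$ in $J$ with the following properties. On $[t_0,t_1]$ both solutions exist, take values in a compact subset of $J'$, and agree outside a compact subset of $U$. Moreover, $u^0(t_1)\ne u^1(t_1)$. Let $\sigma$ be the indicator function of $[0,\frac12)+\mathbb Z$, and put
\[
u_n=u^0+\sigma(n\varphi)\,(u^1-u^0),\qquad\text{so that}\qquad \chi_{u_n}=\chi_{u^0}+\sigma(n\varphi)\,(\chi_{u^1}-\chi_{u^0}).
\]
We have $Z\chi_{u^0}=Z\chi_{u^1}=0$, and $Z\varphi=0$ near the support of $\chi_{u^1}-\chi_{u^0}$. Approximating $\sigma$ by smooth functions we obtain $Z\chi_{u_n}=0$. Thus the $u_n$ are uniformly bounded entropy solutions. At time $t_1$ they converge weakly to $\frac12(u^0+u^1)$, while their distance from this limit equals $\frac12|u^1-u^0|$ pointwise. So no subsequence converges strongly.

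(c) Assume (i). One of the determinants in some $\Delta_r$ is then a real analytic function $D$ on the connected manifold $P$ which does not vanish identically. Since $D$ vanishes to finite order at every point, on each compact set the measure of $\{|D|\le\epsilon\}$ is at most $C\epsilon^\alpha$ for some $\alpha>0$. So (ii) follows from Theorem \ref{thm:reg}. Clearly (ii) implies (iii), and (iii) implies (i) by (b).
\end{proof}

\begin{remark}
For \eqref{eqn:example} the brackets
\[
X=[Y,Z]=\pa_{x_1},\qquad[X,Z]=\cos x_1\,\pa_{x_2},\qquad[X,[X,Z]]=-\sin x_1\,\pa_{x_2}
\]
have the weights $3$, $5$ and $8$. Thus $(H_{8,\infty})$ holds, and $\norm{u(t)}_{B^{1/8}}\le C(\norm{u(0)}_{L^\infty})$ for all $t\ge1$. The bound is uniform in time because the equation is autonomous and has a maximum principle. Repeating the computation we see that
\[
\pa_tu+u\,\pa_{x_1}u+\sum_{j=2}^d\sin x_{j-1}\,\pa_{x_j}u=0
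\]
satisfies H\"ormander's condition everywhere on the $d$-dimensional torus. So nonlinearity in a single direction can regularize in any dimension. In contrast, a quadratic flux depending on $u$ only is never regularizing on a flat torus of dimension $d\ge2$.
\end{remark}

\begin{remark}
On a flat torus with $f=f(u)$ the conditions in (a) and (b) coincide. They say that no nontrivial linear combination of the components of $f$ is affine on an interval, which is Panov's criterion \cite{Pan10}. For general smooth data that are not analytic, a gap between (a) and (b) remains.

For $f=(u^2,\dots,u^{d+1})$ Theorem \ref{thm:reg} gives $s=1/(d+2)$, the endpoint of the range in \cite{TT07}. The proof of Proposition \ref{prop:local} uses only a bound on the mass of $m$, not its sign. In that class the exponent $1/3$ for $d=1$ is optimal \cite{DW03}. We do not claim that \eqref{eqn:s} is optimal for entropy solutions.
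\end{remark}

\section{Large time behaviour}\label{sec:large}

From now on $I=\R$, and $g$ and $f$ do not depend on time. In this section we assume nothing else about $f$. We fix $R$ and work in the Hilbert space $\cH=L^2(M\times(-R,R))$, with scalar product $(\cdot,\cdot)$ and norm $|\cdot|_{\cH}$. For functions $u,v$ on $M$ bounded by $R$,
\begin{equation}\label{eqn:iso}
|\chi_u-\chi_v|_{\cH}^2=\norm{u-v}_{L^1(M)} .
\end{equation}
A measure-valued solution bounded by $R$ conserves mass, that is, $(\rho(t),1)$ is constant. Hence (C) says that for any two such solutions
\begin{equation}\label{eqn:mono}
t\mapsto(\rho(t),\rho'(t))\quad\text{is nondecreasing,}
\end{equation}
up to a null set of times.

Let $\cK$ be the set of measurable functions of $(x,t,\xi)\in M\times\R\times(-R,R)$ with values in $[0,1]$. With the weak-$^*$ topology it is compact and metrizable, and the shifts $\tau_s\rho=\rho(\cdot+s)$ in time act continuously on it. The measure-valued entropy solutions on $\R$ bounded by $R$ form a closed, shift invariant subset $\cS$.

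Let $\cA\subset\cS$ be the set of \emph{almost periodic} solutions. These are the solutions which are continuous as maps $\R\to\cH$ and whose shifts are relatively compact for uniform convergence on $\R$. The set $\cA$ is closed under shifts and uniform limits. A monotone almost periodic function is constant, so
\begin{equation}\label{eqn:const}
(\rho(t),\rho'(t))\ \text{ does not depend on $t$ if }\rho,\rho'\in\cA .
\end{equation}

\begin{lemma}\label{lem:inv}
If $\mathbb P$ is a shift invariant Borel probability measure on $\cS$, then $\mathbb P$-almost every $\rho$ belongs to $\cA$.
\end{lemma}

\begin{proof}
Fix $h\in\R$. By \eqref{eqn:mono} with $\rho'=\tau_h\rho$, the quantity $\int_s^{s+1}(\rho(t),\rho(t+h))\,dt$ is nondecreasing in $s$. Its expectation does not depend on $s$. So for almost every $\rho$ it is constant in $s$, and then the monotone function $(\rho(t),\rho(t+h))$ is almost everywhere constant in $t$. For almost every $\rho$ this holds for all rational $h$, including $h=0$. For such $\rho$ and $h$ we get
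\begin{equation}\label{eqn:helix}
|\rho(t+h)-\rho(t)|_{\cH}=D(h):=\norm{\tau_h\rho-\rho}_{L^2((0,1),\cH)}
\end{equation}
for almost all $t$. Translations are continuous in $L^2_{\mathrm{loc}}$, so \eqref{eqn:helix} extends to all real $h$, and $D(h)\to0$ as $h\to0$. Hence the time mollifications of $\rho$ converge uniformly, and $\rho$ has a uniformly continuous representative satisfying \eqref{eqn:helix} for all $t$ and $h$. In particular, the uniform distance between $\tau_s\rho$ and $\tau_{s'}\rho$ is $D(s-s')$.

Fix $\epsilon>0$ and partition $L^2((0,1),\cH)$ into countably many Borel sets of diameter less than $\epsilon$. Their preimages in $\cS$ are Borel sets. By Birkhoff's theorem, almost every $\rho$ returns to its own set with positive frequency under $\tau_1$. Therefore $N_\epsilon=\{n\in\mathbb N:D(n)<\epsilon\}$ has positive lower density. If $n_1,\dots,n_k$ are integers with $D(n_i-n_j)\ge2\epsilon$ for $i\ne j$, then the sets $n_i+N_\epsilon$ are pairwise disjoint by the triangle inequality. So $k$ is bounded in terms of this density.

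Letting $\epsilon$ run through a null sequence, we conclude that the integer shifts of almost every $\rho$ are totally bounded in the uniform norm. By uniform continuity the same is true for all shifts.
\end{proof}

Now let $u$ be an entropy solution on $[0,\infty)$ bounded by $R$. We regard $\chi=\chi_u$ as an element of $\cK$ by setting it to zero for $t<0$. Every limit point of $\tau_s\chi$ as $s\to\infty$ belongs to $\cS$. The next lemma says that all the almost periodic limit points come from a single solution.

\begin{lemma}\label{lem:opial}
At least one limit point of $\tau_s\chi$ as $s\to\infty$ belongs to $\cA$. Moreover, there is $p\in\cA$ with the following property. Whenever $s_n\to\infty$ and $\tau_{s_n}\chi\to\rho$ in $\cK$ with $\rho\in\cA$, the functions $\tau_{-s_n}\rho$ converge uniformly to $p$.
\end{lemma}

\begin{proof}
Any weak limit of the measures $\frac1T\int_0^T\delta_{\tau_s\chi}\,ds$ as $T\to\infty$ is shift invariant and supported on the limit points. So the first assertion follows from Lemma \ref{lem:inv}.

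By \eqref{eqn:mono} the limit $\ell(\rho')=\lim_{t\to\infty}(\chi(t),\rho'(t))$ exists for every $\rho'\in\cA$. Let $s_n$ and $\rho$ be as in the statement, and let $p\in\cA$ be the uniform limit of a subsequence of $\tau_{-s_n}\rho$. Given $\rho'\in\cA$, we pass to a further subsequence along which $\tau_{s_n}\rho'$ converges uniformly, say to $\rho''\in\cA$. Using \eqref{eqn:const} twice we find
\begin{align*}
\ell(\rho')&=\lim_n\int_0^1\big(\tau_{s_n}\chi(t),\tau_{s_n}\rho'(t)\big)\,dt=\int_0^1(\rho(t),\rho''(t))\,dt=(\rho(0),\rho''(0))\\
&=\lim_n\,(\rho(0),\rho'(s_n))=\lim_n\,(\rho(-s_n),\rho'(0))=(p(0),\rho'(0)).
\end{align*}
Let $\tilde p$ be obtained in the same way from any other admissible sequence or subsequence. Then $(p(0)-\tilde p(0),\rho'(0))=0$ for all $\rho'\in\cA$. The choices $\rho'=p$ and $\rho'=\tilde p$ give $p(0)=\tilde p(0)$, and then $p=\tilde p$ by \eqref{eqn:const}. So the relatively compact sequence $\tau_{-s_n}\rho$ has only one limit point, and this limit does not depend on $(s_n)$ or $\rho$.
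\end{proof}

\begin{theorem}\label{thm:large}
Let $g$ and $f$ be independent of time, and let $u$ be an entropy solution on $[0,\infty)$ bounded by $R$.
\begin{itemize}
\item[(a)] There is exactly one almost periodic measure-valued entropy solution $p\in\cA$ such that
\begin{equation}\label{eqn:density}
\lim_{T\to\infty}\frac1T\int_0^T\big|(\chi_u(t)-p(t),\phi)\big|\ dt=0\qquad\text{for all }\phi\in\cH .
\end{equation}
In terms of the probability measures $\nu=-\pa_\xi p$, there is a set of times of density one along which $\eta(u(t))-\langle\nu_t,\eta\rangle\to0$ weakly-$^*$ in $L^\infty(M)$, for every continuous function $\eta$.
\item[(b)] If $\{u(t):t\ge1\}$ is relatively compact in $L^1(M)$, then $p=\chi_v$ for an entropy solution $v$ which is almost periodic with values in $L^1(M)$, and
\[
\lim_{t\to\infty}\norm{u(t)-v(t)}_{L^1(M)}=0 .
\]
This is the case if the equation is regularizing. It is also the case if $\dv^xf=0$ and $a$ is a family of Killing fields.
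\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $p$ be given by Lemma \ref{lem:opial}, and let $\Gamma$ be the closure of its shifts in the uniform norm. On the compact space $\cK\times\Gamma$ consider any weak limit $\mathbb Q$ of the measures
\[
\frac1T\int_0^T\delta_{(\tau_s\chi,\,\tau_sp)}\ ds,\qquad T\to\infty .
\]
Each point $(\rho,q)$ of the support of $\mathbb Q$ is the limit of $(\tau_{s_n}\chi,\tau_{s_n}p)$ for some $s_n\to\infty$. The first marginal of $\mathbb Q$ is an invariant measure on $\cS$, so $\rho\in\cA$ almost surely by Lemma \ref{lem:inv}. For such $\rho$, Lemma \ref{lem:opial} shows that $\rho-\tau_{s_n}p\to0$ uniformly, that is, $\rho=q$. Thus $\mathbb Q$ is concentrated on the diagonal. It follows that
\begin{equation}\label{eqn:diag}
\frac1T\int_0^TF(\tau_s\chi,\tau_sp)\ ds\to0
\end{equation}
for every continuous function $F$ on $\cK\times\Gamma$ which vanishes on the diagonal.

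By density it suffices to prove \eqref{eqn:density} for $\phi\in C_c^\infty(M\times(-R,R))$. Put $e(t)=(\chi(t)-p(t),\phi)$. By \eqref{eqn:kin} and \eqref{eqn:mass}, the variation of $e$ on unit intervals in $[1,\infty)$ is uniformly bounded. Hence, with a mollifier in time,
\[
\int_s^{s+1}|e|\ dt\le\int_s^{s+1}|\kappa_\epsilon*e|\ dt+C\epsilon\qquad\text{for }s\ge2 .
\]
The integral on the right is of the form $F(\tau_s\chi,\tau_sp)$ with $F$ as in \eqref{eqn:diag}. We average in $s$, let $T\to\infty$, and then let $\epsilon\searrow0$. This proves \eqref{eqn:density}.

An almost periodic function whose modulus has mean value zero vanishes, so $p$ is unique. The Koopman--von Neumann lemma, applied to a countable dense family of functions $\phi$, gives a set of density one along which $\chi(t)-p(t)\to0$ weakly in $\cH$. The choice $\phi=\phi_1(x)\,\eta'(\xi)$ yields the last assertion for $\eta\in C^1$. For continuous $\eta$ it follows by uniform approximation.

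(b) By \eqref{eqn:iso} the set $\{\chi(t)-p(t):t\ge1\}$ is relatively compact in $\cH$. So by (a), $|\chi(t_n)-p(t_n)|_{\cH}\to0$ along some sequence $t_n\to\infty$. In the identity
\[
|\chi(t)-p(t)|^2_{\cH}=(\chi(t),1)+|p(t)|_{\cH}^2-2\,(\chi(t),p(t))
\]
the first two terms on the right are constant, and the last one is nonincreasing by \eqref{eqn:mono}. Hence $|\chi(t)-p(t)|_{\cH}\to0$ as $t\to\infty$. The quantity $(p(t),1-p(t))$ is constant in $t$, and it tends to zero because $\chi(1-\chi)=0$. Therefore $p$ takes only the values $0$ and $1$, that is, $p=\chi_v$. The remaining assertions on $v$ follow from \eqref{eqn:iso}.

If the equation is regularizing, the orbit is relatively compact because each $u(t)$ with $t\ge1$ is the final state of the solution $\tau_{t-1}u$ on $[0,1]$. In the Killing case, orbits with data in $\BV(M)$ are relatively compact by (B). By (A) every other orbit is a uniform limit of such orbits.
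\end{proof}

\begin{remark}
Part (a) cannot be strengthened for general fluxes. Let $f=u\,b$ with a divergence-free field $b$. If the flow of $b$ is weakly mixing, then $\nu$ is the distribution of the values of $u(0)$, which is not a Dirac measure unless $u(0)$ is constant. If this flow is weakly mixing but not mixing, then the exceptional set of times cannot be omitted.
\end{remark}

\section{Geometry-compatible fluxes}\label{sec:compatible}

In this section we assume in addition that $\dv^xf=0$. Then constants are solutions, and every datum in $L^\infty(M)$ generates a bounded solution on $[0,\infty)$. We denote its mean value by $\bar u$. We have $Z=\pa_t+a$, and the flow $\Phi^\xi_t$ of $a(\cdot,\xi)$ preserves volume. For $\omega\in\R$ let $E_\omega$ be the set of those $\xi$ for which
\begin{equation}\label{eqn:eigen}
dw\big(a(\cdot,\xi)\big)=i\omega\,w
\end{equation}
has a nonconstant distributional solution $w\in L^2(M,\mathbb C)$. Note that $E_{-\omega}=E_\omega$.

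\begin{theorem}\label{thm:spectral}
Let $u$ and $p$ be as in Theorem \ref{thm:large}.
\begin{itemize}
\item[(a)] The limit dissipates no entropy: $p(\Phi_t^\xi(x),t,\xi)=p(x,0,\xi)$.
\item[(b)] If $E_\omega$ is a null set for each $\omega\ne0$, then $p$ does not depend on $t$. If $E_0$ is a null set as well, then $p$ depends on $\xi$ only, and $u(t)\to\bar u$ weakly along a set of times of density one.
\item[(c)] Assume that the orbit of $u$ is relatively compact in $L^1(M)$. Assume also that there is an open interval $J$ with $\bar u\in\bar J$ such that $E_\omega\cap J$ is a null set for each $\omega$. Then $u(t)\to\bar u$ in $L^1(M)$.
\end{itemize}
\end{theorem}

\begin{proof}
The right hand side of \eqref{eqn:mass} is now bounded by $C\int|\phi'|\,dt$. So the dissipation measure of $u$ has finite mass over $(1,\infty)$, and every limit point $\rho$ of $\tau_s\chi$ solves $Z\rho=0$. By Lemma \ref{lem:opial} the same is true for $p$. This proves (a).

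The function $p$ is determined by its Fourier--Bohr coefficients
\[
p_\omega=\lim_{T\to\infty}\frac1T\int_0^Te^{i\omega t}\,p(t)\ dt,
\]
of which at most countably many are nonzero. By (a), $p_\omega(\cdot,\xi)$ solves \eqref{eqn:eigen} for almost all $\xi$. Hence for almost all $\xi\notin E_\omega$ it vanishes if $\omega\ne0$, and it is constant if $\omega=0$. This gives (b), the value of the weak limit being fixed by conservation of mass.

In (c) we have $p=\chi_v$, and the same argument shows that $p(\cdot,\cdot,\xi)$ is constant for almost all $\xi\in J$. For these $\xi$, either $v>\xi$ almost everywhere or $v\le\xi$ almost everywhere. As $v$ has mean value $\bar u$, the first case occurs if $\xi<\bar u$ and the second one if $\xi>\bar u$. Letting $\xi\to\bar u$ from one side we see that $v-\bar u$ has a sign. So $v=\bar u$.
\end{proof}

\begin{remark}\label{rem:sharp}
Eigenfunctions are a true obstruction to decay. Suppose that $w(x,\xi)$ is smooth and is a nonconstant solution of \eqref{eqn:eigen}, with the same $\omega$, for all $\xi$ near $k$. If $\omega=0$ we take $w$ real. Then $Z$ annihilates $\xi-\epsilon\operatorname{Re}(e^{-i\omega t}w)$. So for small $\epsilon>0$ the relation
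\begin{equation}\label{eqn:implicit}
v=k+\epsilon\operatorname{Re}\big(e^{-i\omega t}\,w(x,v)\big)
\end{equation}
defines a smooth, nonconstant solution $v$. It is steady if $\omega=0$ and time-periodic otherwise.

As an example, let $M$ be the unit tangent bundle of a closed hyperbolic surface. Let $X$ generate the geodesic flow, let $V$ generate the rotation of the fibres, and consider
\[
\pa_tu+Xu+u\,Vu=0 .
\]
The brackets $[Y,Z]=V$, $[V,X]$ and $[V,[V,X]]=-X$ span $TM$, so the equation is regularizing. In $\mathfrak{sl}_2(\R)$ the element $a=X+\xi V$ is conjugate to a multiple of $X$ for $|\xi|<1$, and to a multiple of $V$ for $|\xi|>1$. In the first case its flow is mixing. In the second case it has nonconstant first integrals depending smoothly on $\xi$. By Theorem \ref{thm:spectral}(c) and \eqref{eqn:implicit}, all solutions with mean value $\bar u$ decay to $\bar u$ if and only if $|\bar u|\le1$.
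\end{remark}

We finally turn to surfaces. For a function $F$ on an oriented surface, let $X_F$ denote its gradient rotated by a right angle, and put $\{F,G\}=dG(X_F)$. We consider fluxes with
\begin{equation}\label{eqn:ham}
a(\cdot,\xi)=X_{H(\cdot,\xi)}
\end{equation}
for a function $H$ on $M\times\R$. On the sphere every geometry-compatible flux is of this form, and $H$ can be chosen real analytic if $g$ and $f$ are.

\begin{theorem}\label{thm:sphere}
Let $M$ be a closed oriented surface, and let $f$ be a geometry-compatible flux of the form \eqref{eqn:ham}. Assume that $M$, $g$, $f$ and $H$ are real analytic and that $\pa_u^2f$ does not vanish identically. Then for every datum in $L^\infty(M)$ there is an entropy solution $v$ such that the solution $u$ satisfies
\[
\lim_{t\to\infty}\norm{u(t)-v(t)}_{L^1(M)}=0 .
\]
If there is $T>0$ with $\Phi_T^\xi=\id$ for all $\xi$, then $v$ is $T$-periodic. Otherwise $v$ is a steady state.
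\end{theorem}

\begin{proof}
We first determine the time dependence of $p$. If $\Phi^\xi_T=\id$ for all $\xi$, then $p$ is $T$-periodic by Theorem \ref{thm:spectral}(a). Suppose that there is no such $T$. Since $\Phi^\xi_T(x)$ is analytic in $(x,\xi)$, the set $\{(x,\xi):\Phi^\xi_T(x)=x\}$ is then a null set for each $T>0$.

Fix $\omega\ne0$. For almost every $\xi$, almost no $x$ is fixed by $\Phi^\xi_T$ for any positive $T\in\frac{2\pi}{\omega}\mathbb Z$. By Sard's theorem, almost every $x$ is either a zero of $a(\cdot,\xi)$ or lies on a regular level curve of $H(\cdot,\xi)$. So almost every $x$ lies on a closed orbit whose period $T(x)$ satisfies $e^{i\omega T(x)}\ne1$. If $w$ solves \eqref{eqn:eigen}, then for almost every $x$ the $T(x)$-periodic function $t\mapsto w(\Phi_t^\xi(x))$ agrees almost everywhere with $e^{i\omega t}w(x)$. This forces $w(x)=0$. Hence $E_\omega$ is a null set, and $p$ is steady by Theorem \ref{thm:spectral}(b).

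If H\"ormander's condition holds at some point, Theorems \ref{thm:char}(c) and \ref{thm:large}(b) complete the proof. So assume that it holds nowhere. Put $G=\pa_\xi H$. The fields $X_{\pa_\xi^jG}$ for $j\ge0$, and up to sign also $X_{\{G,H\}}$, are brackets tangent to $M$. Any two of them must be linearly dependent at every point, since otherwise they would span the tangent space of $P$ together with $Y$ and $Z$. This means that
\[
\{G,\pa^j_\xi G\}=0\quad\text{for all }j,\qquad\{G,\{G,H\}\}=0 .
\]
Since $\pa_u^2f\not\equiv0$, there is $\xi_0$ such that $\psi=G(\cdot,\xi_0)$ is not constant. By the first identity and analyticity, $\{\psi,G(\cdot,\xi)\}=0$ for all $\xi$. By the second one, $\{\psi,H(\cdot,\xi_0)\}$ is constant along each closed orbit of $X_\psi$. This function is the derivative of $H(\cdot,\xi_0)$ along the orbit, so the constant is zero. The closed orbits are dense in $M$. Integrating in $\xi$ we conclude that $\{\psi,H(\cdot,\xi)\}=0$ for all $\xi$.

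Up to a null set, $M$ is a countable union of annuli foliated by closed orbits of $X_\psi$. On each annulus we use coordinates $(\psi,\vartheta)$ with $\vartheta\in\R/\mathbb Z$, such that $X_\psi=L(\psi)^{-1}\pa_\vartheta$ and $dV=L(\psi)\,d\psi\,d\vartheta$. Here $L(\psi)$ is the period of the orbit. In these coordinates $H$ is a function of $(\psi,\xi)$, and
\[
a=\beta(\psi,\xi)\,\pa_\vartheta,\qquad\beta=L^{-1}\pa_\psi H,\qquad\pa_\xi\beta(\psi,\xi_0)=L^{-1}\ne0 .
\]
The entropy inequalities contain no derivative with respect to $\psi$. So the restriction of $u$ to almost every orbit is an entropy solution on the circle, with the analytic, nonconstant speed $\beta(\psi,\cdot)$. This one-dimensional equation is regularizing by Theorem \ref{thm:char}(c), and its sets $E_\omega$ are countable. By Theorem \ref{thm:spectral}(c) the restriction converges to its mean value.

Let $v$ be the function on $M$ given by these mean values. By dominated convergence, $\int_t^{t+1}\norm{u-v}_{L^1(M)}\,ds\to0$. Hence $v$ is a steady entropy solution, and $\norm{u(t)-v}_{L^1(M)}\to0$ by (A).
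\end{proof}

\begin{remark}
The limit need not be constant. Indeed, \eqref{eqn:implicit} with $\omega=0$ and $w=H$ produces nonconstant smooth steady states for every flux in Theorem \ref{thm:sphere}. The exceptional case occurs as well. On the unit sphere in $\R^3$, the flux $f=(\cos u,\sin u,0)\times x$ generates rotations of period $2\pi$. For small $\epsilon>0$ the relation
\[
v=\epsilon\,\big(x_3\cos t+(x_1\cos v+x_2\sin v)\sin t\big)
\]
defines a smooth $2\pi$-periodic solution which is not steady.
\end{remark}

\end{document}
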